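\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{On the intersection of critical percolation clusters: a short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asselah and Schapira proved that the number of points common to two independent percolation clusters has a stretched exponential moment, assuming the BK inequality and a polynomial bound on the two-point function. We give a short, self-contained proof of their theorem, with the same exponent. It consists of a tree-graph bound and one application of H\"older's inequality, and uses neither capacities nor multiscale analysis. The same argument treats any number of clusters and removes a logarithm from the known bound, as these authors predicted.
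\\
MSC 2020 \emph{subject classifications.} 60K35, 60F10.
\end{abstract}

\section{Introduction}
The probability that two independent simple random walks on $\mathbb Z^d$, $d\ge5$, have more than $t$ sites in common was shown to be $\exp(-t^{1-2/d+o(1)})$ by Khanin, Mazel, Shlosman and Sina\"i~\cite{KMSS}, whose upper bound comes from moment estimates. After the work of van den Berg, Bolthausen and den Hollander~\cite{BBH} in finite time, the $o(1)$ was removed by Asselah and Schapira~\cite{AS23}, who replaced moments by a multiscale study of the regions where a range is dense. In~\cite{AS24} they carried this method over to critical percolation clusters. We show here that the moment method reaches their exponent, provided one also uses a trivial fact: a random set is more likely to contain some of $n$ given points than to contain all of them.

\subsection{Main result: two clusters}
Let $(V,d_V)$ be a countable metric space with a distinguished point $0$. Throughout, we assume that for some $d\ge 1$ and $c>0$,
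\begin{equation}\label{vol}
|\{y\in V: d_V(x,y)\le r\}|\le c\,r^d\qquad\text{for all }x\in V,\ r\ge 1.
\end{equation}
The matching lower bound, which is assumed in~\cite{AS24}, will not be needed. For $a>0$, put
$$\langle x,y\rangle=1+d_V(x,y),\qquad g_a(x,y)=\langle x,y\rangle^{-a}.$$
Up to constant factors, $g_a$ is the kernel $1/(1+d_V^{\,a})$ used in~\cite{AS24}.

Let $\mathcal G$ be a random graph on the vertex set $V$. We write $x\leftrightarrow y$ if a path of $\mathcal G$ joins $x$ to $y$, and we set $\mathcal C(x)=\{y:x\leftrightarrow y\}$ and $\mathcal C_0=\mathcal C(0)$. Our hypotheses are the BK inequality (see Section~\ref{sec.BK}) and the existence of a constant $C$ such that
\begin{equation}\label{H}
\tau(x,y):=\mathbb P(x\leftrightarrow y)\le C\,g_\alpha(x,y)\qquad\text{for all }x,y\in V.\tag{$\mathcal H_\alpha$}
\end{equation}
The result that we reprove is Theorem~1.1 of~\cite{AS24}.

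\begin{theorem}[Asselah--Schapira]\label{thm.main}
Let $\alpha\in(\frac{3d}4,d)$, and suppose that the BK inequality and~\eqref{H} hold for $\mathcal G$. If $\widetilde{\mathcal C}_0$ is an independent copy of $\mathcal C_0$, then for some $\kappa>0$,
$$\mathbb E\Big[\exp\big(\kappa\,|\mathcal C_0\cap\widetilde{\mathcal C}_0|^{\frac{2\alpha}d-1}\big)\Big]<\infty.$$
\end{theorem}

The main example is critical Bernoulli bond percolation on $\mathbb Z^d$, where $\tau\asymp g_{d-2}$ for the nearest-neighbor model if $d>10$~\cite{FvdH}, and for sufficiently spread-out models if $d>6$~\cite{HvdHS}. The condition $\alpha>3d/4$ then reads $d\ge9$.

\vspace{0.2cm}
The proof in~\cite{AS24}, which is the only one we know of, has several stages. It starts from an exponential moment bound for additive functionals of a cluster (generalized in~\cite{ASS25}). This yields a bound, in terms of a Bessel--Riesz capacity, on the probability of being dense in a union of balls. An extraction lemma for capacities then controls the volume of the dense regions at each scale. Finally the scales are summed to bound the potential of the first cluster, and the second cluster is studied conditionally on the first.

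\vspace{0.2cm}
Our proof bypasses these stages and bounds the moments of the intersection directly. Say that a random set $X\subset V$ satisfies~\eqref{T} if there exist $K\ge1$ and, for each $n\ge1$, a list $\mathfrak F_n$ of at most $(Kn)^n$ trees with vertex set $\{0,\dots,n\}$, such that for all $x_1,\dots,x_n\in V$, with $x_0=0$,
\begin{equation}\label{T}
\mathbb P(x_1,\dots,x_n\in X)\le K^n\sum_{\mathfrak t\in\mathfrak F_n}\ \prod_{\{i,j\}\text{ edge of }\mathfrak t}g_\beta(x_i,x_j).\tag{$\mathcal T_\beta$}
\end{equation}
The points need not be distinct, and a tree may be listed several times. Theorem~\ref{thm.main} follows from the next two propositions, with $k=2$.

\begin{proposition}\label{prop.tree}
If the BK inequality and~\eqref{H} hold, with $\alpha\in(d/2,d)$, then $\mathcal C_0$ satisfies~\eqref{T} with $\beta=2\alpha-d$.
\end{proposition}

\begin{proposition}\label{prop.moment}
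Let $\beta\in(0,d)$, and let $k>d/\beta$ be an integer. If $X^1,\dots,X^k$ are independent copies of a random set $X$ satisfying~\eqref{T}, then for some $\kappa>0$,
$$\mathbb E\Big[\exp\big(\kappa\,|X^1\cap\dots\cap X^k|^{\beta/d}\big)\Big]<\infty.$$
\end{proposition}

Proposition~\ref{prop.tree} is not new in substance. It is the tree-graph inequality of Aizenman and Newman~\cite{AN84} with the branch points summed out, and a bound of this form is \cite[Proposition~7.1]{AS24}, where it is used for three or more clusters. We prove it from scratch, by a shorter induction with only binary splittings.

The new step is Proposition~\ref{prop.moment}. The $n$-th moment of the intersection is $\sum_x p(x)^k$, where $p(x)=\mathbb P(x_1,\dots,x_n\in X)$, and we must bound it by $(Cn^{d/\beta})^n$. The classical computation (see~\cite{KMSS} and~\cite[Section~2.1]{A08}) inserts the bound on $p$ and uses convexity. It gives $(C_q\,n^{q})^n$ for every $q>d/\beta$, but fails at $q=d/\beta$, where $g_\beta^q$ need not be summable. We insert~\eqref{T} in only one of the $k$ factors $p(x)$, and split the edges of each tree into short and long ones, as in the usual proof of the Marcinkiewicz interpolation theorem. In the other $k-1$ factors we \emph{forget every point that is joined to its parent by a short edge}. H\"older's inequality then bounds the moment in terms of a smaller power of itself, which finishes the proof.

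\subsection{More than two clusters}
Since $k$ is arbitrary in Proposition~\ref{prop.moment}, we get the following with no further work.

\begin{theorem}\label{thm.k}
Let $k\ge2$ and $\alpha\in(\frac{(k+1)d}{2k},d)$, and suppose that the BK inequality and~\eqref{H} hold for $\mathcal G$. If $\mathcal C_0^1,\dots,\mathcal C_0^k$ are independent copies of $\mathcal C_0$, then for some $\kappa>0$,
$$\mathbb E\Big[\exp\big(\kappa\,|\mathcal C_0^1\cap\dots\cap\mathcal C_0^k|^{\frac{2\alpha}d-1}\big)\Big]<\infty.$$
\end{theorem}

This contains \cite[Theorem~1.6]{AS24}. For $\alpha=\frac{kd}{2(k-1)}$ and $k\ge3$, the tail bound obtained there is $\exp(-\kappa(t/\log t)^{2\alpha/d-1})$. Theorem~\ref{thm.k} confirms the belief, expressed in that paper, that the logarithm is unnecessary.

\subsection{Random walk ranges and incipient infinite clusters}
Condition~\eqref{T} is also easy to check for two other models on $\mathbb Z^d$.

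\begin{theorem}\label{thm.other}
The conclusion of Proposition~\ref{prop.moment} holds for every integer $k>d/\beta$ in the following cases.
\begin{itemize}
\item[(i)] $X$ is the range of a simple random walk started at $0$, $d\ge3$, and $\beta=d-2$.
\item[(ii)] $X$ is the incipient infinite cluster of the origin, in the nearest-neighbor model with $d>10$ or in a sufficiently spread-out model with $d>6$, and $\beta=d-4$.
\end{itemize}
\end{theorem}

Part (i) removes the logarithms from the upper bounds of \cite[Theorem~1.8]{AS24} in dimensions three and four, so that they match the lower bounds stated there. Part (ii) with $k=2$ is the intersection bound of \cite[Theorem~1.3]{AS24}.

\subsection*{Plan of the paper}
Section~\ref{sec.prelim} contains the BK inequality and two standard estimates on sums. Proposition~\ref{prop.tree} is proved in Section~\ref{sec.tree}. Proposition~\ref{prop.moment} is proved in Section~\ref{sec.main}, where Theorems~\ref{thm.main} and~\ref{thm.k} are deduced. These three sections rely on no outside result. Section~\ref{sec.other}, which is not needed for Theorem~\ref{thm.main}, proves Theorem~\ref{thm.other}.

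\section{Preliminaries}\label{sec.prelim}
The letter $C$ denotes constants that may change from line to line. They depend only on the exponents and constants in our hypotheses.

\subsection{The BK inequality}\label{sec.BK}
An event is increasing if adding edges to $\mathcal G$ cannot destroy it. A finite set of edges, possibly empty, is a witness for an increasing event if the presence of these edges forces the event. We write $E\circ F$ for the event that $\mathcal G$ contains disjoint witnesses for $E$ and $F$. The BK inequality~\cite{BK} is the property that $\mathbb P(E\circ F)\le\mathbb P(E)\,\mathbb P(F)$ for all increasing $E$ and $F$. Applied twice, it gives the same bound for three events.

\subsection{Sums of Green's functions}
Note that $\langle\cdot,\cdot\rangle$ satisfies the triangle inequality, and that $|\{y:\langle x,y\rangle\le r\}|\le cr^d$ for all $r>0$ by~\eqref{vol}. Summing over dyadic annuli gives, for all $x\in V$ and $r>0$,
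\begin{equation}\label{annuli}
\sum_{y:\langle x,y\rangle\le r}g_a(x,y)\le Cr^{d-a}\quad\text{if }a<d,\qquad\quad
\sum_{y:\langle x,y\rangle> r}g_a(x,y)\le Cr^{d-a}\quad\text{if }a>d.
\end{equation}
The next lemma is well known; compare \cite[Lemma~2.2]{AS24}.

\begin{lemma}\label{lem.sums}
Let $\alpha\in(d/2,d)$ and $\beta=2\alpha-d$. For all $u,v,z\in V$,
\begin{align}
\sum_{y\in V} g_\alpha(u,y)\,g_\alpha(y,v)&\le C\,g_\beta(u,v),\label{two}\\
\sum_{y\in V} g_\alpha(z,y)\,g_\alpha(y,u)\,g_\alpha(y,v)&\le C\,\big(g_\alpha(z,u)+g_\alpha(z,v)\big)\,g_\beta(u,v).\label{three}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{two}, by symmetry it is enough to sum over the $y$ with $\langle u,y\rangle\le\langle y,v\rangle$. These satisfy $\langle y,v\rangle\ge r:=\langle u,v\rangle/2$, so by~\eqref{annuli} they contribute at most
$$r^{-\alpha}\sum_{y:\langle u,y\rangle\le r}g_\alpha(u,y)+\sum_{y:\langle u,y\rangle>r}g_{2\alpha}(u,y)\le Cr^{-\beta}.$$
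For~\eqref{three}, we may assume that $\langle z,u\rangle\le\langle z,v\rangle$. Then $\langle u,v\rangle\le2\langle z,v\rangle$, so $g_\beta(z,v)\le2^\beta g_\beta(u,v)$. For each $y$, one of $\langle z,y\rangle$ and $\langle y,u\rangle$ is at least $\langle z,u\rangle/2$, whence
$$g_\alpha(z,y)\,g_\alpha(y,u)\le2^\alpha g_\alpha(z,u)\big(g_\alpha(z,y)+g_\alpha(y,u)\big).$$
Multiply by $g_\alpha(y,v)$, sum over $y$, and apply~\eqref{two} to both terms.
\end{proof}

\section{Proof of Proposition~\ref{prop.tree}}\label{sec.tree}
Let $\beta=2\alpha-d$. For a set $I$ of $n\ge1$ indices, let $\mathbb T_I$ be the set of plane trees with vertex set $I$, that is, of rooted trees in which the children of each vertex are ordered. Unlabelled plane trees are counted by the Catalan numbers, so $|\mathbb T_I|\le4^{n-1}n!$. Given points $x_I=(x_i)_{i\in I}$ of $V$ and $\mathfrak t\in\mathbb T_I$, let $x(\mathfrak t)$ be the point indexed by the root of $\mathfrak t$, and let
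$$w(\mathfrak t)=\prod_{\{i,j\}\text{ edge of }\mathfrak t}g_\beta(x_i,x_j).$$
Write $z\leftrightarrow x_I$ if $z\leftrightarrow x_i$ for all $i\in I$. We claim that there is a constant $A\ge1$ such that, for all $I$, $x_I$ and $z$,
\begin{equation}\label{npoint}
\mathbb P(z\leftrightarrow x_I)\le A^{2n-1}\sum_{\mathfrak t\in\mathbb T_I}g_\alpha(z,x(\mathfrak t))\,w(\mathfrak t).
\end{equation}
This implies the proposition, with $K=4A^2$. Indeed, take $z=0$ and $I=\{1,\dots,n\}$, use $g_\alpha\le g_\beta$, and join the root of each tree to a new vertex $0$.

\vspace{0.2cm}
We prove~\eqref{npoint} by induction on $n$. For $n=1$ it is~\eqref{H}, provided $A$ is large enough. Let $n\ge2$, and suppose that $z\leftrightarrow x_I$. Choose a finite subtree of $\mathcal G$ containing $z$ and all the $x_i$, root it at $z$, and let $y$ be the last common ancestor of the $x_i$. If $y=x_i$ for some $i$, set $J=\{i\}$. Otherwise the $x_i$ lie in the subtrees of at least two children of $y$, and we let $J$ be the set of indices belonging to one of these subtrees. In both cases $\emptyset\ne J\subsetneq I$, and the tree contains disjoint witnesses for $z\leftrightarrow y$, $y\leftrightarrow x_J$ and $y\leftrightarrow x_{I\setminus J}$. By the BK inequality,
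$$\mathbb P(z\leftrightarrow x_I)\le\sum_{\emptyset\ne J\subsetneq I}\ \sum_{y\in V}\tau(z,y)\,\mathbb P(y\leftrightarrow x_J)\,\mathbb P(y\leftrightarrow x_{I\setminus J}).$$
Insert~\eqref{H} and the induction hypothesis, and sum over $y$ using~\eqref{three}. For a constant $C$ that does not depend on $A$, we get
$$\mathbb P(z\leftrightarrow x_I)\le CA^{2n-2}\sum_{\emptyset\ne J\subsetneq I}\ \sum_{\mathfrak s\in\mathbb T_J,\ \mathfrak s'\in\mathbb T_{I\setminus J}}\big(g_\alpha(z,x(\mathfrak s))+g_\alpha(z,x(\mathfrak s'))\big)\,g_\beta(x(\mathfrak s),x(\mathfrak s'))\,w(\mathfrak s)\,w(\mathfrak s').$$
By symmetry, the two terms in the bracket contribute equally. Now make the root of $\mathfrak s'$ the last child of the root of $\mathfrak s$. This maps the triples $(J,\mathfrak s,\mathfrak s')$ bijectively onto the trees $\mathfrak t\in\mathbb T_I$, with
$$x(\mathfrak t)=x(\mathfrak s),\qquad w(\mathfrak t)=g_\beta(x(\mathfrak s),x(\mathfrak s'))\,w(\mathfrak s)\,w(\mathfrak s').$$
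Hence~\eqref{npoint} holds as soon as $A\ge2C$. \hfill$\square$

\section{Proofs of Theorems~\ref{thm.main} and~\ref{thm.k}}\label{sec.main}

\begin{proof}[Proof of Proposition~\ref{prop.moment}]
Fix $n\ge1$ and a finite set $\Lambda\subset V$, and put
$$N=|\Lambda\cap X^1\cap\dots\cap X^k|,\qquad m=\mathbb E[N^n]^{1/n}<\infty.$$
We show that $m\le Cn^{d/\beta}$, with $C$ independent of $n$ and $\Lambda$. For $x\in\Lambda^n$ and $J\subset\{1,\dots,n\}$, let $p(x_J)=\mathbb P(x_i\in X\text{ for all }i\in J)$, and write $p(x)$ when $J=\{1,\dots,n\}$. By independence and Jensen's inequality,
\begin{equation}\label{moments}
\sum_{x\in\Lambda^n}p(x)^k=m^n,\qquad\sum_{x_J\in\Lambda^J}p(x_J)^k=\mathbb E\big[N^{|J|}\big]\le m^{|J|}.
\end{equation}

Let $r=n^{1/\beta}$, and write $g_\beta=f+h$, where $f(u,v)=g_\beta(u,v)\,\mathbf 1\{\langle u,v\rangle\le r\}$. Since $\beta<d<k\beta$, \eqref{annuli} gives
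\begin{equation}\label{ab}
a:=\sup_{u\in V}\sum_{v\in V}f(u,v)\le Cr^{d-\beta},\qquad b:=\sup_{u\in V}\Big(\sum_{v\in V}h(u,v)^k\Big)^{1/k}\le Cr^{d/k-\beta}.
\end{equation}
Root each tree $\mathfrak t\in\mathfrak F_n$ at $0$, and let $i^-$ be the parent of $i$. For $J\subset\{1,\dots,n\}$, set
$$F_{\mathfrak t,J}(x)=\prod_{i\in\{1,\dots,n\}\setminus J}f(x_{i^-},x_i),\qquad H_{\mathfrak t,J}(x)=\prod_{i\in J}h(x_{i^-},x_i),$$
so that $\prod_{i=1}^n g_\beta(x_{i^-},x_i)=\sum_JF_{\mathfrak t,J}(x)H_{\mathfrak t,J}(x)$. In the first identity of~\eqref{moments}, we bound one factor $p(x)$ by~\eqref{T}, and the other $k-1$ by $p(x)\le p(x_J)$. This gives
\begin{equation}\label{key}
m^n\le K^n\sum_{\mathfrak t\in\mathfrak F_n}\ \sum_{J\subset\{1,\dots,n\}}\ \sum_{x\in\Lambda^n}F_{\mathfrak t,J}(x)\,H_{\mathfrak t,J}(x)\,p(x_J)^{k-1}.
\end{equation}

Fix $\mathfrak t$ and $J$, drop them from the notation, and let $j=|J|$. We have
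$$\sum_{x\in\Lambda^n}F(x)\,H(x)^k\le a^{n-j}\,b^{kj},\qquad\qquad\sum_{x\in\Lambda^n}F(x)\,p(x_J)^k\le a^{n-j}\,m^j.$$
For the first bound, sum over the variables one at a time, children before parents. When the turn of $x_i$ comes, it appears only in the factor of the edge $\{i^-,i\}$, which yields $a$ or $b^k$. For the second bound, keep $x_J$ fixed and sum in the same order over the $x_i$ with $i\notin J$, each of which yields $a$; then use~\eqref{moments}. By H\"older's inequality with respect to the weights $F(x)$,
$$\sum_{x\in\Lambda^n}F(x)\,H(x)\,p(x_J)^{k-1}\le\big(a^{n-j}b^{kj}\big)^{1/k}\big(a^{n-j}m^j\big)^{1-1/k}=a^{n-j}\big(b\,m^{1-1/k}\big)^j.$$

Insert this in~\eqref{key}, sum over $J$ by the binomial formula, and take $n$-th roots. Since $|\mathfrak F_n|\le(Kn)^n$ and $n=r^\beta$, we obtain from~\eqref{ab} that
$$m\le K^2n\,\big(a+b\,m^{1-1/k}\big)\le C\big(r^d+r^{d/k}\,m^{1-1/k}\big).$$
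Thus the finite number $s=m/r^d$ satisfies $s\le C(1+s^{1-1/k})$, and so $s\le\max(1,(2C)^k)$. This proves that $m\le Cn^{d/\beta}$.

Finally let $\Lambda$ increase to $V$, and put $Z=|X^1\cap\dots\cap X^k|$. By monotone convergence and Jensen's inequality, for every $n\ge1$,
$$\mathbb E\big[Z^{n\beta/d}\big]\le\mathbb E[Z^n]^{\beta/d}\le(Cn)^n\le(eC)^n\,n!.$$
Expanding the exponential shows that $\mathbb E[\exp(\kappa Z^{\beta/d})]<\infty$ for $\kappa<1/(eC)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.k}]
By Proposition~\ref{prop.tree}, $\mathcal C_0$ satisfies~\eqref{T} with $\beta=2\alpha-d\in(0,d)$. We have $\beta/d=\frac{2\alpha}d-1$, and $k>d/\beta$ is equivalent to $\alpha>\frac{(k+1)d}{2k}$, which is $\alpha>\frac{3d}4$ when $k=2$. So Proposition~\ref{prop.moment} applies.
\end{proof}

\begin{remark}
We did not use the exponential moment bound \cite[Theorem~1.2]{AS24}, but it follows at once from~\eqref{npoint}. If $\varphi\ge0$ and $\sup_u\sum_vg_\beta(u,v)\varphi(v)\le1$, then summing children before parents bounds the $n$-th moment of $\sum_{y\in\mathcal C(z)}\varphi(y)$ by $(4A^2)^n\,n!$. Its exponential moment with parameter $1/(8A^2)$ is therefore at most $2$.
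\end{remark}

\section{Proof of Theorem~\ref{thm.other}}\label{sec.other}
In both cases it suffices to check~\eqref{T}.

\vspace{0.2cm}
(i) A walk started at $u$ visits $v$ with probability at most $Cg_{d-2}(u,v)$, by the standard estimate on the Green's function~\cite{LL}. Order $x_1,\dots,x_n$ by their hitting times and apply the strong Markov property. This gives $(\mathcal T_{d-2})$, with $\mathfrak F_n$ the list of the $n!$ paths that start at $0$ and pass through $1,\dots,n$ in some order.

\vspace{0.2cm}
(ii) We use two known facts about these models. The first is that $\tau\asymp g_{d-2}$~\cite{FvdH,HvdHS}. The second is that, for every event $E$ depending on finitely many edges, $\mathbb P(E\mid0\leftrightarrow z)$ converges as $z\to\infty$ to the probability of $E$ under a limiting measure~\cite{vdHJ,FvdH,CCHS}. By definition, $X$ is the cluster of $0$ under this measure.

Let $I=\{0,\dots,n\}$ and $x_0=0$, and let $E_R$ be the event that each $x_i$ is connected to $0$ within $[-R,R]^d$. Then $E_R\cap\{0\leftrightarrow z\}\subset\{z\leftrightarrow x_I\}$. By~\eqref{npoint} with $\alpha=d-2$ and $\beta=d-4$,
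$$\lim_{z\to\infty}\mathbb P(E_R\mid0\leftrightarrow z)\le A^{2n+1}\sum_{\mathfrak t\in\mathbb T_I}w(\mathfrak t)\,\limsup_{z\to\infty}\frac{g_{d-2}(z,x(\mathfrak t))}{\tau(0,z)}\le CA^{2n+1}\sum_{\mathfrak t\in\mathbb T_I}w(\mathfrak t).$$
As $R\to\infty$, the left-hand side increases to $\mathbb P(x_1,\dots,x_n\in X)$. Since $|\mathbb T_I|\le4^n(n+1)!\le(8n)^n$, this gives $(\mathcal T_{d-4})$. \hfill$\square$

\end{document}
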